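\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Zq}{\mathbb{Z}_q^\times}

\title{Linnik's theorem by Dirichlet's argument and the linear sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that every reduced residue class to a large modulus $q$
contains a prime $p\le q^{320}$. We run Dirichlet's argument with the small primes
removed from the Euler products, and control all characters at once by the linear
sieve and Parseval's identity. The proof is effective and makes no use of zeros of
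$L$-functions.
\end{abstract}

\maketitle

\section{Introduction}

We show that Dirichlet's proof of the existence of primes in arithmetic progressions,
combined with the standard linear sieve bounds, also locates a small prime. We first
state this application and then the sieve result behind it.

\subsection{Linnik's theorem}
Linnik \cite{Linnik} proved that the least prime in a reduced residue class modulo $q$
is $O(q^L)$ for an absolute constant $L$. By studying zeros of Dirichlet $L$-functions,
Xylouris \cite{Xy} reached $L=5$. Linnik's theorem also follows from the much deeper
zero-free half-plane recently announced in \cite{QRH}.

Several authors have sought proofs that need less machinery. These include Elliott
\cite{El}, Friedlander and Iwaniec \cite[Chapter 24]{Opera}, \cite{FI}, Granville,
Harper and Soundararajan \cite{GHS}, and Koukoulopoulos \cite[Chapter 27]{Ko}.
Matom\"aki, Merikoski and Ter\"av\"ainen \cite[Theorem 1.1]{MMT} obtained $L=350$,
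effectively and without using zeros, by a reduction to products of three primes.
Very recently Granville \cite{Gr}, building on a preprint of Pollack, obtained $L=138$
by combining that reduction with OpenAI's proof that Siegel zeros do not exist
\cite{Siegel}.

We give a simpler proof of \cite[Theorem 1.1]{MMT}, with a slightly smaller exponent.

\begin{theorem}\label{thm:Linnik}
There is an effectively computable $q_0$ such that, whenever $q\ge q_0$ and
$(a,q)=1$, some prime $p\equiv a\Mod q$ satisfies $p\le q^{320}$.
\end{theorem}

We quote four textbook results: Mertens' estimates, the Brun--Titchmarsh inequality,
the linear sieve, and the bound $L(1,\psi)\gg q^{-1/2}$ for quadratic $\psi$. All the
numerical work can be done on a pocket calculator. We do not recover Granville's
exponent, and we do not consider the short interval problem also treated in \cite{MMT}.

\subsection{The sieve theorem}
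Throughout the paper we put
\[
z=q^{12},\qquad s=1+\frac1{160\log q}.
\]
The following result is proved in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:sieve}
Let $q$ be sufficiently large and let $a\in\Zq$. Suppose that every quadratic character
$\psi\Mod q$ with $\psi(a)=1$ satisfies
\begin{equation}\label{eq:hyp}
\sum_{z\le p\le q^{100}}\frac{1+\psi(p)}p\ge 0.9.
\end{equation}
Then
\[
\sum_{p\equiv a\Mod q}\frac1{p^s}\ge\frac{0.14}{\varphi(q)}.
\]
\end{theorem}

\section{Discussion of the proofs}

\subsection{Proof of Theorem~\ref{thm:sieve}}
Call an integer \emph{rough} if it has no prime factor below $z$. For a character
$\chi\Mod q$, define $w_\chi$ by
\begin{equation}\label{eq:w}
1+w_\chi=\sum_{n\text{ rough}}\frac{\chi(n)}{n^s}
=\prod_{p\ge z}\Bigl(1-\frac{\chi(p)}{p^s}\Bigr)^{-1}.
\end{equation}
As in Dirichlet's proof, $\sum_\chi\overline\chi(a)\log(1+w_\chi)$ counts primes in the
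class $a$. Its linear approximation $\sum_\chi\overline\chi(a)w_\chi$ counts rough
numbers in that class, and the linear sieve determines this up to an error smaller
than $1$. Parseval's identity then gives
\[
\sum_{\chi\ne\chi_0}|w_\chi|^2<1.
\]
This single inequality lets us expand all the logarithms with $\chi\ne\chi_0$ and sum
the remainders. It also shows that at most one such $w_\chi$ can be close to $-1$, and
that the corresponding character is real. That character does harm only if $\chi(a)=1$,
and then \eqref{eq:hyp} keeps $w_\chi$ away from $-1$.

To see why the constants work out, write $1+w_{\chi_0}\approx e^E$ and ignore the factor
$q$ lost in the level of distribution. The sieve places the linear approximation
between $2\cosh E-2$ and $2\sinh E$, an interval of half-length $1-e^{-E}$. If one
character carried all of the permitted variance, with $w_\chi=e^{-E}-1$, our lower bound
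for the primes would be exactly zero. This is the parity barrier. By convexity the
bound becomes positive once the variance has to be shared among several characters.

\subsection{Proof of Theorem~\ref{thm:Linnik}}
If Theorem~\ref{thm:sieve} applies, the Brun--Titchmarsh inequality shows that the
primes beyond $q^{320}$ cannot account for its lower bound. If \eqref{eq:hyp} fails for
some $\psi$, we sift the sequence $1*\psi$, as is done in \cite[Chapter 24]{Opera} and
\cite{MMT}. Here the vector sieve inequality of Br\"udern and Fouvry \cite{BF} lets us
manage with the linear sieve again.

\begin{remark}
The proofs in \cite{MMT} and \cite{Gr} both open up the linear sieve to recover products
of three primes from its discarded terms, and then estimate a triple convolution.
In addition, \cite{MMT} compares biased characters at different scales and treats two
exceptional cases, one of them with the two-dimensional sieve. In \cite{Gr} these cases
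are excluded by a lattice point argument and by the determinant argument that rules
out Siegel zeros. The proof below needs none of these steps, and has a single
exceptional case.
\end{remark}

\begin{remark}
The sifted Euler products \eqref{eq:w} are a standard tool in the pretentious approach
to Linnik's theorem; see \cite{Ko,Sa}. It is also a familiar device to show that a
dominant character is real by pairing it with its conjugate; it is applied to sums over
primes in \cite[Section 5]{Gr}. What appears to be new is the direct comparison of
$\log(1+w_\chi)$ with $w_\chi$ through the sharp variance bound that the linear sieve
provides.
\end{remark}

\section{Notation and preliminaries}

The letter $p$ denotes a prime, $\chi_0$ is the principal character, and a quadratic
character is a real character other than $\chi_0$. The notation $o(1)$ refers to
$q\to\infty$. All estimates are effective and uniform in residue classes and characters.

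Besides Mertens' estimates, we use the Brun--Titchmarsh inequality
\cite[Theorem 2]{MV1}
\begin{equation}\label{eq:BT}
\pi(y;q,a)\le\frac{2y}{\varphi(q)\log(y/q)}\qquad(y>q,\ a\in\Zq)
\end{equation}
and, for quadratic $\psi\Mod q$, the effective bound \cite[Theorem 11.11]{MV2}
\begin{equation}\label{eq:L1}
L(1,\psi)=\sum_{n\ge1}\frac{\psi(n)}n\gg q^{-1/2}.
\end{equation}

Let $F$ and $f$ be the continuous functions on $(0,\infty)$ with $F(u)=2e^\gamma/u$ and
$f(u)=0$ for $u\le2$, and
\[
(uF(u))'=f(u-1),\qquad (uf(u))'=F(u-1)\qquad(u>2).
\]
Both tend to $1$ at infinity. Integrating gives $F(u)=2e^\gamma/u$ for $u\le3$ and
\begin{equation}\label{eq:ratio}
\frac{f(4)}{F(4)}=\frac{\log3}{1+\int_2^3t^{-1}\log(t-1)\dd t}
=\frac{\log 3}{1.147\ldots}>0.955.
\end{equation}

\begin{lemma}[Linear sieve]\label{le:linear}
Let $Z\ge2$ and $D=Z^u$ with $u\ge1$, and let $P$ be a product of distinct primes below
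$Z$. Let $g$ be multiplicative, with $0\le g(p)<1$ for $p\mid P$ and
\begin{equation}\label{eq:dim}
\prod_{\substack{p\mid P\\ v_1\le p<v_2}}(1-g(p))^{-1}
\le\frac{\log v_2}{\log v_1}\Bigl(1+\frac C{\log v_1}\Bigr)\qquad(2\le v_1\le v_2).
\end{equation}
Then there are weights $\lambda_d^\pm\in[-1,1]$, supported on the divisors $d\le D$ of
$P$, such that
\begin{equation}\label{eq:pointwise}
\sum_{d\mid n}\lambda_d^-\le 1_{(n,P)=1}\le\sum_{d\mid n}\lambda_d^+\qquad(n\ge1),
\end{equation}
and such that $M^\pm=\sum_d\lambda_d^\pm g(d)$ and $V=\prod_{p\mid P}(1-g(p))$ satisfy
\[
M^-\ge(f(u)-\varepsilon)V,\qquad V\le M^+\le(F(u)+\varepsilon)V,
\qquad\text{with }\varepsilon\ll_C(\log D)^{-1/6}.
\]
\end{lemma}

\begin{proof}
This is the classical result of \cite[Theorem 11.12 and Section 12.1]{Opera}, where for
$u<2$ we take $\lambda^-=0$. To get $V\le M^+$, average \eqref{eq:pointwise} over a
random $n\mid P$ that contains each $p$ independently with probability $g(p)$.
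\end{proof}

\section{The sieve}

For $\beta>0$ let
\[
E_1(\beta)=\int_1^\infty e^{-\beta u}\frac{\mathrm du}u
=-\gamma-\log\beta+\beta-\frac{\beta^2}4+\frac{\beta^3}{18}-\cdots
\]
be the exponential integral. We set
\[
\alpha=(s-1)\log z=\frac3{40},\qquad E=E_1(\alpha)=2.08666\ldots,
\qquad\text{so that}\qquad e^E=8.0580\ldots.
\]
We begin with the classical Laplace transforms of $F$ and $f$.

\begin{lemma}\label{le:Laplace}
We have
\[
e^{-\gamma}\int_1^\infty F(u)e^{-\alpha u}\dd u=2\sinh E,\qquad
e^{-\gamma}\int_1^\infty f(u)e^{-\alpha u}\dd u=2\cosh E-2.
\]
\end{lemma}

\begin{proof}
Put $G_\pm=(F\pm f)/(2e^\gamma)$ and $I_\pm(\beta)=\int_1^\infty G_\pm(u)e^{-\beta u}\dd u$.
Then $uG_\pm(u)=1$ on $[1,2]$ and $(uG_\pm(u))'=\pm G_\pm(u-1)$ for $u>2$. Integration by
parts gives
\[
-\beta I_\pm'(\beta)=\beta\int_1^\infty uG_\pm(u)e^{-\beta u}\dd u
=e^{-\beta}\bigl(1\pm I_\pm(\beta)\bigr).
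\]
Since $E_1'(\beta)=-e^{-\beta}/\beta$, and $I_\pm$ and $E_1$ vanish at infinity, it follows
that $1\pm I_\pm=e^{\pm E_1}$. The two quantities in the lemma are
$I_+(\alpha)\pm I_-(\alpha)$.
\end{proof}

For $b\in\Zq$ define
\[
W(b)=\varphi(q)\sum_{\substack{n>1\text{ rough}\\ n\equiv b\Mod q}}\frac1{n^s}.
\]

\begin{lemma}\label{le:rough}
If $q$ is large, then $6.14\le W(b)\le8.05$ for every $b\in\Zq$.
\end{lemma}

\begin{proof}
Let $N(y)$ be the number of rough $n\equiv b\Mod q$ with $1<n\le y$. It vanishes for
$y<z$. For $y\ge z$ write $y=qz^u$, so that $u\ge11/12$. We claim that, uniformly in $u$,
\begin{equation}\label{eq:N}
e^{-\gamma}f(u)-o(1)\le\frac{\varphi(q)N(y)\log z}y\le e^{-\gamma}F(u)+o(1).
\end{equation}
For $(d,q)=1$, the class $b$ contains $y/(qd)+O(1)$ multiples of $d$ up to $y$. We apply
Lemma~\ref{le:linear} to the primes $p<Z$ not dividing $q$, with $g(d)=1/d$ and
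$D=z^u/\log^2q$. The remainders contribute $O(D)$ to $N(y)$, and hence $o(1)$ to
\eqref{eq:N}. For $Z>q$, Mertens' theorem gives
\[
V=(1+o(1))\frac q{\varphi(q)}\cdot\frac{e^{-\gamma}}{\log Z}.
\]
If $u\ge2$, the choice $Z=z$ yields \eqref{eq:N}. If $u<2$, the lower bound is trivial,
and for the upper bound we take $Z=q^{10}$. Then $1\le\log D/\log Z\le3$, so we obtain the
bound $2\log z/\log D+o(1)=e^{-\gamma}F(u)+o(1)$. This proves the claim.

By partial summation,
\[
W(b)=s\varphi(q)\int_z^\infty\frac{N(y)}{y^{s+1}}\dd y
=se^{-1/160}\int_{11/12}^\infty\frac{\varphi(q)N(y)\log z}y\,e^{-\alpha u}\dd u.
\]
We insert \eqref{eq:N} and use Lemma~\ref{le:Laplace} for the range $u\ge1$, obtaining
\begin{align*}
W(b)&\ge e^{-1/160}(2\cosh E-2)-o(1)=6.143\ldots-o(1),\\
W(b)&\le 2e^{-1/160}\sinh E+2e^{-\alpha}\log\tfrac{12}{11}+o(1)=8.045\ldots+o(1).
\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem~\ref{thm:sieve}}\label{sec:proof}

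Let
\[
\ell_\chi=\sum_{p\ge z}\sum_{k\ge1}\frac{\chi(p)^k}{kp^{ks}},
\]
so that $e^{\ell_\chi}=1+w_\chi$ by \eqref{eq:w}. The terms with $k\ge2$ have total size
$O(1/z)$. By Mertens' theorem and partial summation,
\begin{equation}\label{eq:principal}
\ell_{\chi_0}=\int_z^\infty\frac{\mathrm dy}{y^s\log y}+o(1)=E+o(1).
\end{equation}
By orthogonality we have $W(b)=\sum_\chi\overline\chi(b)w_\chi$ for $b\in\Zq$, and
\begin{equation}\label{eq:Dirichlet}
\varphi(q)\sum_{\substack{p\ge z\\ p\equiv a\Mod q}}\frac1{p^s}+O\Bigl(\frac qz\Bigr)
=\sum_\chi\overline\chi(a)\ell_\chi=W(a)-\sum_\chi R_\chi,
\end{equation}
where $R_\chi=\operatorname{Re}\bigl(\overline\chi(a)(w_\chi-\ell_\chi)\bigr)$. For the
principal character, \eqref{eq:principal} gives
\begin{equation}\label{eq:R0}
R_{\chi_0}=e^E-1-E+o(1)<4.972.
\end{equation}

By Parseval's identity, $\sum_{\chi\ne\chi_0}|w_\chi|^2$ is the variance of $W$ on $\Zq$.
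Lemma~\ref{le:rough} confines $W$ to an interval of half-length $0.955$, so
\begin{equation}\label{eq:variance}
\sum_{\chi\ne\chi_0}|w_\chi|^2\le0.955^2<0.8^2+0.522^2.
\end{equation}
For $0\le t<1$ put $\Phi(t)=-\log(1-t)-t=\sum_{k\ge2}t^k/k$. We claim that
\begin{equation}\label{eq:R}
R_\chi\le\Phi(\min\{|w_\chi|,0.8\})\qquad(\chi\ne\chi_0).
\end{equation}
Since $|\ell_\chi|\le\ell_{\chi_0}<\pi$, the number $\ell_\chi$ is the principal logarithm
of $1+w_\chi$. Its Taylor series proves \eqref{eq:R} when $|w_\chi|\le0.8$.

Suppose that $|w_\chi|>0.8$. Then $\chi$ is real, since otherwise $\chi$ and
$\overline\chi$ together would violate \eqref{eq:variance}. If $\chi(a)=-1$, then
$R_\chi=\log(1+w_\chi)-w_\chi\le0$. If $\chi(a)=1$, then positivity and \eqref{eq:hyp} give
\[
\ell_{\chi_0}+\ell_\chi\ge\sum_{z\le p\le q^{100}}\frac{1+\chi(p)}{p^s}
\ge0.9e^{-5/8}>0.48.
\]
Thus $\ell_\chi>0.48-2.087>-\log5$, that is, $w_\chi>-0.8$. So $0.8<w_\chi<1$, and
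$R_\chi\le w_\chi^2/2<1/2<\Phi(0.8)$. This proves \eqref{eq:R}.

It remains to sum \eqref{eq:R}. The function $h(v)=\Phi(\sqrt v)=\sum_{k\ge2}v^{k/2}/k$
is convex and increasing, with $h(0)=0$. The numbers $v_\chi=\min\{|w_\chi|,0.8\}^2$ lie in
$[0,0.8^2]$, and their sum over $\chi\ne\chi_0$ is less than $0.8^2+0.522^2$. As long as two
of them lie in the interior of this interval, move them apart, keeping their sum fixed,
until one reaches an endpoint. This does not decrease $\sum h(v_\chi)$. In the end at most
one lies in the interior and at most one equals $0.8^2$. Hence
\begin{equation}\label{eq:Rsum}
\sum_{\chi\ne\chi_0}R_\chi\le\Phi(0.8)+\Phi(0.522)=0.8094\ldots+0.2161\ldots<1.026.
\end{equation}
By Lemma~\ref{le:rough}, \eqref{eq:R0} and \eqref{eq:Rsum}, the right-hand side of
\eqref{eq:Dirichlet} is at least $6.14-4.972-1.026=0.142$, and the theorem follows. \qed

\section{Linnik's problem}

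The case not covered by Theorem~\ref{thm:sieve} is handled by the following result.

\begin{proposition}\label{prop:exc}
Let $q$ be sufficiently large and let $a\in\Zq$. If \eqref{eq:hyp} fails for some quadratic
character $\psi\Mod q$ with $\psi(a)=1$, then there is a prime $p\equiv a\Mod q$ with
$p\le q^{200}$.
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:Linnik} assuming Proposition~\ref{prop:exc}}
Let $q$ be large, and suppose that the class $a$ contains no prime up to $q^{320}$. By
Proposition~\ref{prop:exc}, the hypothesis of Theorem~\ref{thm:sieve} holds. That theorem,
partial summation and \eqref{eq:BT} give
\[
0.14\le s\varphi(q)\int_{q^{320}}^\infty\frac{\pi(y;q,a)}{y^{s+1}}\dd y
\le\frac{2s}{319\log q}\int_{q^{320}}^\infty\frac{\mathrm dy}{y^s}
=\frac{320s}{319e^2}<0.136,
\]
a contradiction. \qed

\subsection{Preparations for the proof of Proposition~\ref{prop:exc}}
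Let $\psi\Mod q$ be quadratic and put $r(n)=\sum_{k\mid n}\psi(k)\ge0$. Define a
multiplicative function $g$ on squarefree integers by
\[
g(p)=\frac{1+\psi(p)}p-\frac{\psi(p)}{p^2},\qquad\text{so that}\qquad
1-g(p)=\Bigl(1-\frac1p\Bigr)\Bigl(1-\frac{\psi(p)}p\Bigr).
\]
We include a proof of the following standard estimate (compare
\cite[Section 24.2]{Opera}). Here $\omega(d)$ is the number of prime factors of $d$.

\begin{lemma}\label{le:level}
For $y>0$, $b\in\Zq$ and squarefree $d$ coprime to $q$, we have
\[
A_d(y;b):=\sum_{\substack{n\le y,\ d\mid n\\ n\equiv b\Mod q}}r(n)
=(1+\psi(b))g(d)L(1,\psi)\frac yq+O\Bigl(3^{\omega(d)}\sqrt{y/d}\Bigr).
\]
\end{lemma}

\begin{proof}
If $km\equiv b\Mod q$, then $\psi(m)=\psi(b)\psi(k)$. Pairing complementary divisors, we
get
\[
A_1(y;b)=(1+\psi(b))\sum_{k\le\sqrt y}\psi(k)
\sum_{\substack{k<m\le y/k\\ km\equiv b\Mod q}}1+O(\sqrt y).
\]
The inner sum is $(y/k-k)/q+O(1)$. The partial sums of $\psi$ are bounded by $q$, so
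$\sum_{k>\sqrt y}\psi(k)/k\ll q/\sqrt y$ and $\sum_{k\le\sqrt y}k\psi(k)\ll q\sqrt y$.
This settles the case $d=1$.

Next, $r(pm)=(1+\psi(p))r(m)-\psi(p)r(m/p)$, where the last term is omitted if $p\nmid m$.
By multiplicativity it suffices to check this when $m$ is a power of $p$, where it is
immediate. So for $p\nmid dq$, with $\overline p$ the inverse of $p$ modulo $q$,
\[
A_{pd}(y;b)=(1+\psi(p))A_d(y/p;b\overline p)-\psi(p)A_d(y/p^2;b\overline p^{\,2}).
\]
The lemma follows by induction on $\omega(d)$. For the main term we use
$(1+\psi(p))(1+\psi(b\overline p))=(1+\psi(p))(1+\psi(b))$, and for the error term we use
$2/\sqrt p+1/p\le3/\sqrt p$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:exc}}
Let $x=q^{200}$. List the primes $p<z$ not dividing $q$ in increasing order, and assign
them alternately to two products $P_1$ and $P_2$. If $p'$ is the predecessor of $p$ in the
list, then $1-g(p)\ge(1-1/p)^2\ge(1-1/p)(1-1/p')$. Applying this to all but the smallest
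prime factor of $P_j$ in $[v_1,v_2)$, we find that
\[
\prod_{\substack{p\mid P_j\\ v_1\le p<v_2}}(1-g(p))^{-1}
\le\Bigl(1-\frac1{v_1}\Bigr)^{-1}\prod_{v_1\le p<v_2}\Bigl(1-\frac1p\Bigr)^{-1}.
\]
By Mertens' theorem, \eqref{eq:dim} therefore holds for $P_1$ and $P_2$ with an absolute
constant $C$.

Apply Lemma~\ref{le:linear} to each $P_j$ with $Z=z$ and $D=z^4$, and write
\eqref{eq:pointwise} as $\theta_j^-(n)\le\theta_j(n)\le\theta_j^+(n)$. By \eqref{eq:ratio},
the corresponding main terms satisfy, for large $q$,
\begin{equation}\label{eq:M}
\frac{M_j^-}{M_j^+}\ge0.955,\qquad
M_1^+M_2^+\ge\prod_{p<z}\Bigl(1-\frac1p\Bigr)^2\gg\frac1{\log^2q}.
\end{equation}
Let $\rho(n)$ be the number of primes in $[z,\sqrt x]$ that divide $n$, and put
\[
\nu=\theta_1^-\theta_2^++\theta_1^+\theta_2^--(1+\rho)\theta_1^+\theta_2^+.
\]
We have the vector sieve inequality
\[
\theta_1^+\theta_2^+-\theta_1\theta_2
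=(\theta_1^+-\theta_1)\theta_2^++\theta_1(\theta_2^+-\theta_2)
\le(\theta_1^+-\theta_1^-)\theta_2^++\theta_1^+(\theta_2^+-\theta_2^-),
\]
and so $\nu\le\theta_1\theta_2-\rho\theta_1^+\theta_2^+\le(1-\rho)\theta_1\theta_2$. Thus
$\nu(n)\le1$ for all $n$, and $\nu(n)\le0$ for composite $n\le x$ coprime to $q$. Since
$r\ge0$, $r(1)=1$ and $r(p)\le2$, it follows that
\begin{equation}\label{eq:minorant}
1+2\pi(x;q,a)\ge\sum_{\substack{n\le x\\ n\equiv a\Mod q}}r(n)\nu(n).
\end{equation}

Expanding the products gives $\nu(n)=\sum_{d\mid n}c_d$, where $|c_d|\le3$ and $d$ runs over
squarefree integers coprime to $q$ with $d\le z^8\sqrt x=q^{196}$. By Lemma~\ref{le:level},
the right-hand side of \eqref{eq:minorant} equals
\[
2L(1,\psi)\frac xq\,M_1^+M_2^+
\biggl(\frac{M_1^-}{M_1^+}+\frac{M_2^-}{M_2^+}-1-\sum_{z\le p\le\sqrt x}g(p)\biggr)
+O\biggl(\sum_{d\le q^{196}}3^{\omega(d)}\sqrt{x/d}\biggr).
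\]
As \eqref{eq:hyp} fails, the sum over $p$ is at most $0.9+O(1/z)$. So by \eqref{eq:M} the
first bracket is at least $0.01-o(1)$. By \eqref{eq:L1} and \eqref{eq:M}, the main term is
then $\gg q^{198.5}/\log^2q$, whereas the error term is at most $q^{198+o(1)}$. Hence
$\pi(x;q,a)>0$ once $q$ is large. \qed

\end{document}
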